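\documentclass[11pt,letterpaper]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\K}{\mathbb K}
\newcommand{\HH}{\mathcal H}
\newcommand{\X}{\mathcal X}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}

\title{A short proof of the freedom theorem for group rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Avramidi and Delzant showed that if a group acts on a hyperbolic space with minimal displacement of order $n\log n$, then the $n$-generated ideals of its group algebra are free. We give a short proof of this theorem and of the algorithm behind it. The proof needs only a displacement that is linear in $n$.
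\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\K$. When $G$ is a free group, linear algebra over $\K[G]$ resembles linear algebra over a euclidean ring: ideals are free modules, and $\mathrm{GL}_n(\K[G])$ coincides with its subgroup $\mathrm{GE}_n(\K[G])$ generated by the elementary and the diagonal matrices. Both facts go back to Cohn \cite{cohnfir,cohngl}. Part of this picture survives when $G$ acts on a hyperbolic space and moves every point far. Delzant \cite{delzant} treated ideals with one generator, and Avramidi \cite{avramidi} treated two generators for actions on real hyperbolic space. Avramidi and Delzant \cite{AD} then obtained both conclusions for $n$ generators and $n\times n$ matrices, for actions on a $\delta$-hyperbolic space with displacement above $100\log_2((n+1)!)\,\delta$.

This paper gives a shorter proof of their theorem, under the following hypothesis, where $n\geq1$ and $\delta\geq0$.

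\medskip
\noindent $(\mathcal L_n)$: \emph{$G$ acts isometrically on a geodesic $\delta$-hyperbolic space $\HH$, and the minimal displacement $\rho$ of the action is greater than $(18n+6)\delta$.}
\medskip

\begin{theorem}\label{fir}
If $G$ satisfies $\mathcal L_n$, then
\begin{enumerate}
\item[1.] each left or right ideal of $\K[G]$ with $n$ generators is a free module, and
\item[2.] $\mathrm{GL}_n(\K[G])=\mathrm{GE}_n(\K[G])$.
\end{enumerate}
\end{theorem}

Since $100\log_2((n+1)!)\geq 100n>18n+6$, this contains \cite[Theorem 4]{AD}.

\subsection*{Applications}
The geometric and topological results of \cite[Section 5]{AD} use the action only through Theorem \ref{fir}, its version for submodules of free modules, and the absence of zero divisors and of non-trivial units. All of these are proved under $\mathcal L_n$ in Section \ref{applications}. So the deductions made there, which we do not repeat, now apply with a linear bound. They include the lower bounds on the numbers of cells and of critical points, and the freeness of $n$-generated subgroups of $G$. For the last statement the earlier bounds \cite{gromovexpanders,AD} have order $n\log n$. Gromov's conjecture that order $\log n$ suffices \cite[5.3]{gromovhyperbolic} is not addressed here.

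\subsection*{Algorithms}
Hog-Angeloni \cite{hogangeloni} reproved Cohn's theorem for finitely generated ideals by looking at supports in a tree: a relation among the generators allows one to reduce the diameter of one of them. The main technical result of \cite{AD} carries this step over to hyperbolic spaces, and it is this step that we simplify.

\begin{notation}
We use the conventions of \cite{AD}. Distance in $\HH$ is written $|p-q|$, and $\rho=\inf\{|gp-p| : p\in\HH,\ 1\neq g\in G\}$. Fix a point $o\in\HH$, put $|p|=|p-o|$, and put $|\X|=\max_{p\in\X}|p|$ for a finite set $\X$. Under $\mathcal L_n$ the action is free, so we identify $g\in G$ with $go\in\HH$. The support $\supp\xi=\{g:\xi^g\neq0\}$ of $\xi=\sum\xi^gg\in\K[G]$ is then a finite subset of $\HH$. We set $|\xi|=|\supp\xi|$ and $\diam\xi=\diam(\supp\xi)$, with $|0|=\diam 0=-\infty$.
\end{notation}

\begin{theorem}\label{algorithm}
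Suppose that $G$ satisfies $\mathcal L_n$, and that $\xi_1,\dots,\xi_n$ and $\alpha_1,\dots,\alpha_n$ are elements of $\K[G]$ with
\begin{equation}\label{relation}
\Big|\sum_i\alpha_i\xi_i\Big|<\max\big\{|g\xi_i| : 1\leq i\leq n,\ g\in\supp\alpha_i\big\}-7n\delta .
\end{equation}
Then there are an index $i$ with $\xi_i\neq0$ and elements $\beta_l\in\K[G]$ such that
$$
\diam\Big(\xi_i+\sum_{l\neq i}\beta_l\xi_l\Big)<\diam\xi_i-\delta .
$$
\end{theorem}

This contains \cite[Theorem 12]{AD}. That theorem reaches the same conclusion from the assumptions $|\sum\alpha_i\xi_i|<\max_i|\alpha_i\xi_i|-\delta_n$ and $\rho>4\delta_n+(10+2n)\delta$, where $\delta_n=(15n+2\log_2((n+1)!))\delta$. These assumptions imply ours, because $\delta_n\geq 15n\delta$ and $\max_i|\alpha_i\xi_i|$ is at most the maximum in (\ref{relation}).

The framework of the proof is that of Avramidi and Delzant, who built on \cite{hogangeloni}. One expands the relation into translates $g\xi_i$, gives such a translate the color $i$, joins two translates when they share a point far from $o$, and sums over a component of the resulting graph. Comparing the colors present at different distances from $o$ is also their idea. The use of large displacement to keep translates of one set apart comes from \cite{delzant}.

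The difference lies in how the diameter of the sum is estimated. In \cite{AD} one chooses centers for the supports, bounds the length of paths in the graph, separates large colors from small ones, locates all the centers, and finally intersects two balls. We replace these steps by one induction (Proposition \ref{key}) on a truncated diameter that we call the width. The induction produces $j$ translates of different colors and an error of $4j\delta$. By counting colors, one of these translates reaches $7j\delta$ beyond the level where cancellation is complete, and this outweighs the error. No outside result is used.

\section{Hyperbolic preliminaries}\label{prelim}

\subsubsection*{The four-point inequality}
Let $\langle p,q\rangle_z=\frac12(|p-z|+|q-z|-|p-q|)$. As in \cite{AD}, $\delta$-hyperbolic means that any two geodesics $[z,p]$ and $[z,q]$, run at unit speed from $z$, are within $\delta$ of each other up to time $\langle p,q\rangle_z$. We use this only through the standard inequality
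\begin{equation}\label{four}
|p-q|+|y-z|\leq\max\big\{|p-y|+|q-z|,\ |q-y|+|p-z|\big\}+2\delta .
\end{equation}
To check it, let $s=\min\{\langle p,y\rangle_z,\langle q,y\rangle_z\}$. At time $s$ both $[z,p]$ and $[z,q]$ are within $\delta$ of the same point of $[z,y]$. Hence $|p-q|\leq|p-z|+|q-z|-2s+2\delta$, which is (\ref{four}).

\subsubsection*{A set and its translate}
The first lemma rests on a familiar property of midpoints (compare \cite[Section 3]{avramidi}).

\begin{lemma}\label{translate}
For a finite non-empty set $\X\subset\HH$ and $1\neq g\in G$,
$$
\diam(\X\cup g\X)\geq\diam\X+\rho-4\delta .
$$
\end{lemma}

\begin{proof}
Let $a,b\in\X$ be at distance $D=\diam\X$, and let $m$ be the midpoint of $[a,b]$. For any point $y$, inequality (\ref{four}) applied to $a,b,y,m$ gives
$$
\max\{|a-y|,|b-y|\}\geq|m-y|+D/2-2\delta .
$$
Taking $y=gm$, we find $p\in\X$ with $|p-gm|\geq\rho+D/2-2\delta$. The same inequality for $ga,gb,gm$, with $y=p$, gives $q\in g\X$ with
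$|q-p|\geq|gm-p|+D/2-2\delta\geq D+\rho-4\delta$.
\end{proof}

\subsubsection*{Width}
Fix a real number $t$, the \emph{level}. Call a point $p$ \emph{high} if $|p|\geq t$, and put
$$
e(p)=\max\{|p|-t,0\},\qquad \sigma(p,q)=|p-q|-e(p)-e(q).
$$
The \emph{width} of a finite non-empty set $\X$ is
$$
w(\X)=\max_{p,q\in\X}\sigma(p,q).
$$
Width may be negative. It increases with $\X$, it is at most $\diam\X$, and it equals $\diam\X$ if $\X$ has no high point. In a tree, a positive width is the diameter of the projection of $\X$ to the ball $B(o,t)$.

The first part of the next lemma is a truncated form of the usual inequality for Gromov products.

\begin{lemma}\label{width}
Let $p,q\in\HH$, and let $\X\subset\HH$ be finite.
\begin{enumerate}
\item[1.] If $y$ is high, then $\sigma(p,q)\leq\max\{\sigma(p,y),\sigma(y,q)\}+2\delta$.
\item[2.] If $|\X|\geq t$, then $w(\X)\leq\diam\X-(|\X|-t)+2\delta$.
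\end{enumerate}
\end{lemma}

\begin{proof}
1. Apply (\ref{four}) with $z=o$. After exchanging $p$ and $q$ if necessary, it says $|p-q|+|y|\leq|p-y|+|q|+2\delta$. Since $|y|=t+e(y)$ and $|q|\leq t+e(q)$, we get $|p-q|-e(q)\leq|p-y|-e(y)+2\delta$. Now subtract $e(p)$.

2. Take $y\in\X$ with $|y|=|\X|$. Then $y$ is high and $\sigma(p,y)\leq\diam\X-(|\X|-t)$ for all $p\in\X$. Apply part 1.
\end{proof}

\section{Extremal graphs}\label{graphs}

Assume $\mathcal L_n$, and let $\xi_1,\dots,\xi_n\in\K[G]$. Let $V$ be a finite non-empty set of pairs $(g,i)$ with $g\in G$ and $\xi_i\neq0$. The pair $v=(g,i)$ has \emph{color} $i$ and \emph{support} $\X_v=\supp(g\xi_i)$. Put $d=\max_{v\in V}|\X_v|$, and fix a level $t$ with
$$
d-7n\delta\leq t\leq d .
$$
The graph $\Gamma_t$ has as vertices those $v\in V$ whose support contains a high point. Two vertices are adjacent when their supports have a high point in common. This is the $(d-t)$-extremal graph of \cite{AD}. For non-empty $C\subset V$ we write $\X_C=\bigcup_{v\in C}\X_v$ and $w(C)=w(\X_C)$, and we abbreviate $w(\X_v)$ to $w(v)$.

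\subsubsection*{Repeated colors}
A set in which a color occurs twice is much wider than the vertices of that color.

\begin{lemma}\label{repeat}
If $C\subset V$ contains distinct elements $v,v'$ of the same color, then
$$
w(C)>w(v)+(4n+2)\delta .
$$
\end{lemma}

\begin{proof}
We have $e\leq7n\delta$ on $\X_C$, and $\X_{v'}=g\X_v$ for some $g\neq1$. So Lemma \ref{translate} and $\mathcal L_n$ give
$$
w(C)+14n\delta\geq\diam\X_C\geq\diam\X_v+\rho-4\delta>w(v)+(18n+2)\delta .\qedhere
$$
\end{proof}

\subsubsection*{The width of a connected set}
A set of vertices is \emph{connected} if the subgraph that it spans is connected.

\begin{proposition}\label{key}
Let $C$ be a non-empty connected set of vertices of $\Gamma_t$. For some $j\geq1$ there is a set $J\subset C$ of $j$ vertices of different colors such that
\begin{equation}\label{wide}
w(C)\leq w(u)+4j\delta\qquad\text{for all }u\in J .
\end{equation}
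Moreover, each $u\in J$ is the only vertex of its color in $C$.
\end{proposition}

\begin{proof}
Necessarily $j\leq n$, so the last sentence follows from (\ref{wide}) and Lemma \ref{repeat}. We construct $J$ by induction on the number of vertices in $C$.

Let $v$ be a vertex of $C$ of greatest width, and call its color red. Remove all red vertices from $C$. Among the components of what is left, let $A_1,\dots,A_m$ be those that contain a neighbor of $v$ (possibly $m=0$). Put
$$
C'=\{v\}\cup A_1\cup\dots\cup A_m,\qquad M=\max\{w(v),w(A_1),\dots,w(A_m)\}.
$$
We first find $J$ for $C'$, and then show that $C'=C$.

Each of the sets $\X_v,\X_{A_1},\dots,\X_{A_m}$ contains a high point of $\X_v$. So for each $p\in\X_{C'}$ there is a high point $y_p\in\X_v$ with $\sigma(p,y_p)\leq M$. Two applications of Lemma \ref{width}.1, along the chain $p,y_p,y_q,q$, give $\sigma(p,q)\leq M+4\delta$ for all $p,q\in\X_{C'}$. That is,
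$$
w(C')\leq M+4\delta .
$$
If $M=w(v)$, take $J=\{v\}$. Otherwise $M=w(A_a)$ for some $a$. In that case let $J$ consist of $v$ together with the set that the inductive hypothesis provides for $A_a$. The colors in $J$ are different, since $A_a$ has no red vertex. Adding $v$ raises $j$ by one, which accounts for the extra $4\delta$, and $v$ is at least as wide as the other members of $J$. So in both cases (\ref{wide}) holds for $C'$, with $v\in J$. In particular,
$$
w(C')\leq w(v)+4n\delta .
$$

Suppose that $C'\neq C$. As $C$ is connected, some $v'\in C\setminus C'$ is adjacent to a vertex of $C'$. This $v'$ is red, for otherwise it would belong to one of the $A_a$. The sets $\X_{C'}$ and $\X_{v'}$ share a high point, and $w(v')\leq w(v)\leq w(C')$. Hence Lemma \ref{width}.1 gives
$$
w(C'\cup\{v'\})\leq w(C')+2\delta\leq w(v)+(4n+2)\delta .
$$
This contradicts Lemma \ref{repeat}, because $v$ and $v'$ are both red.
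\end{proof}

\section{Proof of Theorem \ref{algorithm}}\label{mainproof}

The inequalities in $\mathcal L_n$ and (\ref{relation}) are strict, so both persist when $\delta$ is increased slightly. It is therefore enough to prove the conclusion with $\leq$ in place of $<$.

Let $V$ be the set of pairs $(g,i)$ with $g\in\supp\alpha_i$ and $\xi_i\neq0$. It is non-empty by (\ref{relation}). For $v=(g,i)\in V$ put $\eta_v=\alpha_i^g\,g\xi_i$, an element with support $\X_v$. With $d=\max_{v\in V}|\X_v|$, the hypothesis (\ref{relation}) reads
\begin{equation}\label{expanded}
\Big|\sum_{v\in V}\eta_v\Big|<d-7n\delta .
\end{equation}

\subsubsection*{Choosing the level}
Pick $v_0\in V$ with $|\X_{v_0}|=d$. For $0\leq k\leq n$, let $C_k$ be the set of vertices in the component of $v_0$ in $\Gamma_{d-7k\delta}$. Then
$$
v_0\in C_0\subset C_1\subset\dots\subset C_n .
$$
Let $k$ be the least index for which $C_k$ has at most $k$ colors. It exists because there are at most $n$ colors, and it is positive because $C_0$ is non-empty. From now on, high points and widths refer to the level $t=d-7k\delta$. Put
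$$
\eta=\sum_{v\in C_k}\eta_v .
$$

\subsubsection*{The high points cancel}
Let $p$ be a high point of $\X_{C_k}$. Every $v\in V$ with $p\in\X_v$ lies in $C_k$, since $C_k$ is a component of $\Gamma_t$. So $p$ has the same coefficient in $\eta$ as in $\sum_{v\in V}\eta_v$, and this coefficient is zero by (\ref{expanded}). Thus $\supp\eta$ is a subset of $\X_{C_k}$ without high points, and
$$
\diam\eta\leq w(C_k).
$$

\subsubsection*{Counting colors}
Apply Proposition \ref{key} to $C_k$, obtaining $J$ and $j$, with $1\leq j\leq k$. By the choice of $k$, the set $C_{k-j}$ has more than $k-j$ colors, while $C_k$ has at most $k$. So one of the $j$ colors of $J$ occurs in $C_{k-j}$. The vertex $u\in J$ of that color is the only one of its color in $C_k$, so $u$ itself lies in $C_{k-j}$. Therefore $|\X_u|\geq t+7j\delta$. By (\ref{wide}) and Lemma \ref{width}.2,
$$
\diam\eta\leq w(u)+4j\delta\leq\diam\X_u-7j\delta+2\delta+4j\delta\leq\diam\X_u-\delta .
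$$

Write $u=(g,i)$. No other vertex of $C_k$ has color $i$, so
$$
(\alpha_i^g\,g)^{-1}\eta=\xi_i+\sum_{l\neq i}\beta_l\xi_l
$$
for some $\beta_l\in\K[G]$. This element has the same diameter as $\eta$, and $\diam\X_u=\diam\xi_i$. The theorem follows.\qed

\section{Applications}\label{applications}

It remains to deduce Theorem \ref{fir}, by the same row reduction as in \cite[Section 5]{AD}. Assume $\mathcal L_n$. Increasing $\delta$ slightly, we may suppose that $\delta>0$.

\begin{lemma}\label{reduce}
Finitely many elementary row operations turn any column in $\K[G]^n$ into a column $(\xi_1,\dots,\xi_n)$ with the following property. For all $\alpha_1,\dots,\alpha_n\in\K[G]$, all $i$, and all $g\in\supp\alpha_i$,
\begin{equation}\label{reduced}
|g\xi_i|\leq\Big|\sum_l\alpha_l\xi_l\Big|+7n\delta .
\end{equation}
\end{lemma}

\begin{proof}
As long as the property fails, Theorem \ref{algorithm} supplies row operations that change a single non-zero entry and lower its diameter by more than $\delta$. Non-zero elements have non-negative diameter, so each entry can be changed only finitely often.
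\end{proof}

\subsection{Freeness}
\begin{proof}[Proof of Theorem \ref{fir}.1]
Row operations do not change the left ideal generated by the entries of a column. So a left ideal with $n$ generators has generators $\xi_1,\dots,\xi_n$ satisfying (\ref{reduced}). If $\sum\alpha_l\xi_l=0$, the right side of (\ref{reduced}) is $-\infty$, which forces $\alpha_i=0$ whenever $\xi_i\neq0$. Hence the non-zero $\xi_i$ form a basis of the ideal. The anti-automorphism of $\K[G]$ given by $g\mapsto g^{-1}$ transfers the result to right ideals.
\end{proof}

\begin{remark}
Sections \ref{graphs} and \ref{mainproof} never multiply the coefficients of the $\xi_i$ by one another. They apply word for word when the $\xi_i$ lie in a free module $\K[G]^m$, viewed as the finitely supported functions $G\to\K^m$. So do Lemma \ref{reduce} and the proof just given. Thus $n$-generated submodules of free $\K[G]$-modules are free as well.
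\end{remark}

\subsection{The group $\mathrm{GL}_n(\K[G])$}
\begin{proof}[Proof of Theorem \ref{fir}.2]
Let $A\in\mathrm{GL}_n(\K[G])$. After row operations, its first column $(\xi_1,\dots,\xi_n)$ satisfies (\ref{reduced}). The first row of $A^{-1}$ gives an identity $\sum\alpha_l\xi_l=1$. Choose $i$ with $\alpha_i\xi_i\neq0$, and choose $g\in\supp\alpha_i$. Since $|1|=0$, inequality (\ref{reduced}) gives $|g\xi_i|\leq7n\delta<\rho$. The identity is the only element of $G$ that moves $o$ by less than $\rho$. Hence $g\xi_i\in\K^*$, and $\xi_i$ is a unit.

Move $\xi_i$ to the top left corner by exchanging two rows; such an exchange lies in $\mathrm{GE}_n(\K[G])$. Then use $\xi_i$ to clear the rest of the first column and of the first row. The result is block diagonal, with blocks $\xi_i$ and $A'\in\mathrm{GL}_{n-1}(\K[G])$. The case $n=1$ is trivial and $\mathcal L_n$ implies $\mathcal L_{n-1}$, so induction on $n$ completes the proof.
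\end{proof}

\begin{remark}
For $n=1$ there are no row operations, so every element of $\K[G]$ satisfies (\ref{reduced}). The two proofs above then show that $\K[G]$ has no zero divisors and that each unit has the form $\lambda g$ with $\lambda\in\K^*$ and $g\in G$. These facts were first proved in \cite{delzant}, with a better constant.
\end{remark}

\begin{thebibliography}{9}

\bibitem{avramidi}
G.~Avramidi, \emph{Division in group rings of surface groups}, arXiv:2101.00682.

\bibitem{AD}
G.~Avramidi and T.~Delzant, \emph{Group rings and hyperbolic geometry}, arXiv:2309.16791.

\bibitem{cohnfir}
P.~M. Cohn, \emph{Free ideal rings}, J. Algebra \textbf{1} (1964), 47--69.

\bibitem{cohngl}
P.~M. Cohn, \emph{On the structure of the $\mathrm{GL}_2$ of a ring}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{30} (1966), 5--53.

\bibitem{delzant}
T.~Delzant, \emph{Sur l'anneau d'un groupe hyperbolique}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{324} (1997), 381--384.

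\bibitem{gromovhyperbolic}
M.~Gromov, \emph{Hyperbolic groups}, Essays in group theory, Math. Sci. Res. Inst. Publ., vol.~8, Springer, 1987, pp.~75--263.

\bibitem{gromovexpanders}
M.~Gromov, \emph{Singularities, expanders and topology of maps. Part 1: Homology versus volume in the spaces of cycles}, Geom. Funct. Anal. \textbf{19} (2009), 743--841.

\bibitem{hogangeloni}
C.~Hog-Angeloni, \emph{A short topological proof of Cohn's theorem}, Topology and combinatorial group theory, Lecture Notes in Math., vol.~1440, Springer, 1990, pp.~90--95.

\end{thebibliography}

\end{document}
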